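\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\vep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Sharp stability of traveling waves in the uniform norm\\
for the one-dimensional Gross--Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
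\maketitle

\begin{abstract}
We show that all traveling waves of the one-dimensional Gross--Pitaevskii
equation are Lipschitz stable in $L^\infty$ under integrable perturbations,
with no phase modulation and with constants independent of the speed. The
integrability condition is sharp. We also obtain soliton resolution and
stability in $L^\infty(\R)$ for every finite energy datum which approaches
its limits at an integrable rate.
\end{abstract}

\section{Introduction}

We study the Cauchy problem for the Gross--Pitaevskii equation on the line,
\begin{equation}\label{GP}
iu_t+u_{xx}=(|u|^2-1)u,\qquad u(0,x)=u_0(x).
\end{equation}
It is globally well posed \cite{Zh,G} in the energy space
$E=\{u\in H^1_{\rm loc}:u'\in L^2,\ |u|^2-1\in L^2\}$, which carries the
distance
$$
d_E(u,v)=|u(0)-v(0)|+\|u'-v'\|_{L^2}+\||u|^2-|v|^2\|_{L^2}.
$$
Up to translations and constant phases, its finite energy traveling waves are
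$U_c(x-ct)$, where
$$
U_c(x)=\sqrt{1-\tfrac{c^2}2}\,
\tanh\Big(\sqrt{1-\tfrac{c^2}2}\,\frac x{\sqrt2}\Big)+\frac{ic}{\sqrt2},
\qquad |c|\le\sqrt2 .
$$
The wave $U_0$ is the black soliton, and $U_{\pm\sqrt2}$ are constants.

Orbital stability in $E$ is due to Lin \cite{Lin} for $c\ne0$ and to
B\'ethuel, Gravejat, Saut and Smets \cite{BGSS} for $c=0$. Asymptotic
stability was proved in \cite{BGS,GS}, and refined for $c\neq0$ in \cite{HM}.
These results allow a time-dependent phase, and they control the phase of $u$
only near the soliton. G\'erard and Zhang \cite{GZ} addressed stability on
the whole line without phase modulation. Their theorem states that, for
$\vep$ small,
\begin{equation}\label{GZ}
|\p^k(u_0-U_0)|\le\vep\langle x\rangle^{-4}\quad(k\le3)
\qquad\Longrightarrow\qquad
\|u(t,\cdot+y(t))-U_0\|_{L^\infty}\le C\vep .
\end{equation}
For data with four derivatives and four moments in $L^2$, Cuccagna and Jenkins
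\cite{CJ} later obtained long time asymptotics, and the asymptotic stability
of multi-solitons, in the cones $|x|\le c_0t$, $c_0<\sqrt2$. Wang and Fan
\cite{WF1,WF2} studied the supersonic and sonic regions under similar
assumptions. In the opposite direction, Koch and Liao \cite[Section 1]{KL}
expect that even the constants are unstable in $L^\infty$ if no decay is
imposed.

We determine the decay which is needed in (\ref{GZ}), remove the smoothness
assumption, and treat all speeds at once. Set
$$\|w\|_*=\|w\|_{L^1}+\|w\|_{L^2}.$$
By a solution we mean a distributional solution with $u-u_0\in C(\R;L^2)$ and
$u\in L^2_{\rm loc}(\R;L^\infty)$. Finite energy solutions belong to this
class.

\begin{Theorem}\label{main}
There are absolute constants $\vep_0,C>0$ with the following property. Let
$|c|\le\sqrt2$ and $u_0=U_c+w$, with $\vep=\|w\|_*\le\vep_0$. Then (\ref{GP})
has a unique global solution, and there is a speed $c'$ with
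$|c'-c|\le C\vep\sqrt{2-c^2}$ such that
\begin{equation}\label{mainest}
\sup_{t\in\R}\big\|u(t)-U_c(\cdot-c't)-e^{it\p_x^2}w\big\|_{L^\infty}\le C\vep .
\end{equation}
\end{Theorem}

The usual bounds for $e^{it\p_x^2}$ then give
$\|u(t,\cdot+c't)-U_c\|_{L^\infty}\le C\vep(1+|t|^{-1/2})$, as well as
\begin{equation}\label{Hs}
\sup_{t\in\R}\|u(t,\cdot+c't)-U_c\|_{L^\infty}
\le C_s(\|w\|_{L^1}+\|w\|_{H^s}),\qquad s>\tfrac12 .
\end{equation}
For $s\le\frac12$, (\ref{Hs}) fails already at $t=0$. The qualitative
stability for $d_E$ in \cite[Corollary 1.1]{GZ} also becomes a Lipschitz
estimate.

\begin{Corollary}\label{cor}
Let $|c|<\sqrt2$. If $\|w\|_{L^1}+\|w\|_{H^1}$ is small enough, depending on
$c$, then
$$\sup_{t\in\R}d_E(u(t,\cdot+c't),U_c)\le C_c(\|w\|_{L^1}+\|w\|_{H^1}).$$
\end{Corollary}

Our second theorem concerns large data. Let $\cX$ be the set of $u\in E$ which
have limits $u_\pm$ at $\pm\infty$ and satisfy $u-u_\pm\in L^1(\R_\pm)$.

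\begin{Theorem}\label{res}
Let $u_0\in\cX$. There are at most countably many distinct speeds
$c_j\in(-\sqrt2,\sqrt2)$ with $\sum_j(2-c_j^2)^{1/2}<\infty$, real numbers
$y_j$, and a continuous function $\theta:[-\infty,+\infty]\to\R$ with the
following properties. For a real family ${\bf c}'=(c_j')$, set
$$
\mathcal U_{{\bf c}'}(t,x)=u_0(+\infty)\,e^{-i\theta(x/t)}
\prod_j\frac{U_{c_j}(x-c_j't-y_j)}{U_{c_j}(+\infty)} .
$$
(1) With ${\bf c}=(c_j)$, we have
$\|u(t)-\mathcal U_{\bf c}(t)\|_{L^\infty(\R)}\to0$ as $t\to+\infty$.

\noindent (2) For every $\eta>0$ there are $\vep,t_0>0$ such that, if
$\|\check u_0-u_0\|_{L^1}+\|\check u_0-u_0\|_{H^1}\le\vep$, then the solution
$\check u$ with datum $\check u_0$ satisfies
$$
\sup_{0\le t\le t_0}\|\check u(t)-u(t)\|_{L^\infty}\le\eta,\qquad
\sup_{t\ge t_0}\|\check u(t)-\mathcal U_{{\bf c}'}(t)\|_{L^\infty}\le\eta
$$
for some ${\bf c}'$ with $\sup_j|c_j'-c_j|\le\eta$.
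\end{Theorem}

Thus every solution with datum in $\cX$, and in particular every
multi-soliton, is stable in $L^\infty$ up to a change of the speeds of its
solitons. The formulas (\ref{theta}) and (\ref{yj}) for $\theta$ and $y_j$
agree with those of \cite{CJ} where the latter apply. Unlike
\cite{CJ,WF1,WF2}, we obtain no rate of convergence.

In the setting of Corollary \ref{cor}, $|u(t,c't)|$ stays away from $1$, so
$c'$ is one of the $c_j$. Hence $u(t,\cdot+c't)$ converges locally uniformly
to $e^{i\vartheta}U_{c'}(\cdot-y)$, with \emph{constant} $\vartheta$ and $y$.

Finally, neither of the two norms in Theorem \ref{main} can be omitted.

\begin{Theorem}\label{sharp}
Let $|c|\le\sqrt2$, $\vep>0$, $k\in\mathbb N$, and let
$\mathfrak m:[0,\infty)\to(0,\infty)$ be nonincreasing and not integrable.
Each of the two conditions
$$
{\rm(a)}\quad |\p^lw(x)|\le\vep\min\Big(\mathfrak m(|x|),\frac1{1+|x|}\Big)
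\ \text{ for }l\le k,\qquad\qquad {\rm(b)}\quad\|w\|_{L^1}\le\vep
$$
is satisfied by some $w\in C_c^\infty(\R)$ for which the solution with datum
$U_c+w$ obeys
\begin{equation}\label{bad}
\liminf_{t\to+\infty}\ \inf_{y,\vartheta\in\R}
\|u(t)-e^{i\vartheta}U_c(\cdot-y)\|_{L^\infty}\ge1+\frac{|c|}{\sqrt2}.
\end{equation}
\end{Theorem}

Consequently a nonincreasing weight can replace $\langle x\rangle^{-4}$ in
(\ref{GZ}) if and only if it is integrable, and $L^1$ cannot be replaced in
(\ref{Hs}) by $L^p$ for any $p>1$. The case $|c|=\sqrt2$ of (a) confirms the
expectation of Koch and Liao.

We now describe the method. Writing $u(t,x)=q(t/2,x/\sqrt2)$, we obtain
\begin{equation}\label{q}
iq_t+q_{xx}=2(|q|^2-1)q,
\end{equation}
and we use these variables from now on. The traveling waves become
$Q_\lambda(x-2\lambda t)$, with
$$Q_\lambda(x)=\nu\tanh(\nu x)+i\lambda,\qquad
\lambda=c/\sqrt2,\quad\nu=\sqrt{1-\lambda^2}.$$
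By Zakharov and Shabat \cite{ZS}, (\ref{q}) is the compatibility condition of
\begin{equation}\label{lax}
L_qv:=\begin{pmatrix}i\p_x&\bar q\\ q&-i\p_x\end{pmatrix}v=\lambda v,\qquad
v_t+2\lambda v_x=
\begin{pmatrix}i(|q|^2-1)&\bar q_x\\ q_x&-i(|q|^2-1)\end{pmatrix}v .
\end{equation}
The difficulty lies at the edges $\lambda=\pm1$ of the continuous spectrum.
Arbitrarily small perturbations can create eigenvalues near these points, and
the reflection coefficient generically has modulus one there \cite{CJ}. For
this reason we do not rely on Propositions 6.1--6.3 of \cite{GZ}, which assert
that neither phenomenon occurs. Our main tool is Proposition \ref{hardy}. It
bounds the Jost solutions, multiplied by the outer factor of the transmission
coefficient, in a Hardy space. The bound is uniform in $(t,x)$ and requires
no information about the edges.

Several ideas come from earlier work. The Hardy space setting for inverse
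scattering under Szeg\H o and Blaschke conditions is that of Kupin,
Peherstorfer, Volberg and Yuditskii \cite{KPVY}; related bounds on the zero
background appear in \cite{Chen}. We pass from a constant to a soliton by a
B\"acklund transformation, as Mizumachi and Pelinovsky \cite{MP} did for the
focusing equation, using the double commutation formula \cite{Te}. The control
of Jost solutions by maximal Fourier integrals follows Christ and Kiselev
\cite{CK}. The use of reflectionless weak limits is in the spirit of Remling
\cite{Re}.

Section 2 recalls the direct scattering theory, and Section 3 contains the
Hardy space estimates. In Section 4 we treat perturbations of the constants.
The three theorems are proved in Sections 5, 6 and 7. Two computational lemmas
are left to Appendix A, and Corollary \ref{cor} to Appendix B.

We write $\hat f(\xi)=\int fe^{-ix\xi}dx$. We denote by $\cH^2$ the Hardy
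space of the upper half-plane $\C_+$, for which we refer to \cite{Ga}.

\section{Jost solutions and transition coefficients}

By Duhamel's formula and Gronwall's lemma, two solutions of (\ref{q}) satisfy
\begin{equation}\label{gron}
\|q(t)-\check q(t)\|_{L^2}\le\|q(0)-\check q(0)\|_{L^2}
\exp\Big(C\Big|\int_0^t(1+\|q\|_{L^\infty}^2+\|\check q\|_{L^\infty}^2)\Big|\Big).
\end{equation}
This gives uniqueness. The energy $\cE=\int|q_x|^2+(|q|^2-1)^2$ is conserved
and controls $\|q\|_{L^\infty}$. Hence convergence in $H^1$ of finite energy
data implies uniform convergence of the solutions on bounded time intervals.

We call $q\in\cX$ \emph{regular} if $q'$ is a Schwartz function. Regular
functions are dense in $\cX$ for the $L^1\cap H^1$ distance. The flow preserves
regularity and the limits $q_\pm$, by the usual weighted energy estimates (see
\cite{CJ}). For regular solutions the mass $\cM=\int(|q|^2-1)$ is conserved.

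Dividing $q$ by $q_+$ amounts to multiplying $v_1$ by $q_+$ in (\ref{lax}).
Jost solutions and scattering data will always refer to the normalization
$q_+=1$. We set
$$
\lambda=\tfrac12(z+z^{-1}),\quad\zeta=\tfrac12(z-z^{-1}),\quad
\tilde v=(\bar v_2,\bar v_1),\quad\{v,v'\}=v_1v_2'-v_2v_1',
$$
and we write $s$ for real values of $z$. The facts in the next two subsections
are classical; see \cite[Part One, Chapter I]{FT} and
\cite[Sections 3 and 4]{CJ}.

\subsection{Integrable potentials}

Let $q-q_\pm\in L^1(\R_\pm)$, with $|q_-|=q_+=1$. For
$z\in\overline{\C_+}\setminus\{0,\pm1\}$, the equation $L_qv=\lambda v$ has
Jost solutions $\varphi=e^{-i\zeta x}m$ and $\psi=e^{i\zeta x}n$ with
$$m(-\infty,z)=(1,q_-/z),\qquad n(+\infty,z)=(1/z,1).$$
They are holomorphic in $\C_+$, and jointly continuous in $z$ and in $q$ for
the $L^1$ distance. The same holds for $a=\{\varphi,\psi\}/(1-z^{-2})$, and
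\begin{equation}\label{sym}
\overline{n_2(1/\bar z)}=zn_1(z),\qquad
\overline{m_1(1/\bar z)}=\bar q_-zm_2(z),\qquad
\overline{a(1/\bar z)}=\bar q_-a(z).
\end{equation}
On the real axis,
\begin{equation}\label{scat}
\varphi=a\tilde\psi+b\psi,\quad\psi=a\tilde\varphi-\bar b\varphi,\quad
|a|^2-|b|^2=1,\quad|n_2|^2-|n_1|^2=1-s^{-2}.
\end{equation}
We put $r=b/a$. Both $|a|$ and $|r|$ are invariant under $s\mapsto1/s$.

For $q\in\cX$, the zeros $z_j=\lambda_j+i\nu_j$ of $a$ in $\C_+$ are simple and
lie on the unit circle. The $\lambda_j$ are simple eigenvalues of the
self-adjoint operator $L_q$, and they form its spectrum in $(-1,1)$. At $z_j$
we have $\varphi=\gamma_j\psi$ and $a'(z_j)=-i\gamma_j\int\psi_1\psi_2\,dx$.
Since $\psi_1=\bar\psi_2/z_j$ by (\ref{sym}),
$$\beta_j:=\frac{\gamma_j}{iz_ja'(z_j)}=\|\psi_2\|_{L^2}^{-2}>0 .$$

\subsection{Regular solutions}

Let $q$ be a regular solution, let $m,n$ be associated with $q(t)$, and set
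$$\Theta=2\zeta(x-2\lambda t).$$
Then $\varphi=e^{-i\Theta/2}m$ and $\psi=e^{i\Theta/2}n$ solve both equations
(\ref{lax}). With this convention $a$, $b$ and $\gamma_j$ do not depend on
$t$. In particular
\begin{equation}\label{pole}
m_1(t,x,z_j)=ia'(z_j)\,\beta_j\,e^{-2\nu_j(x-2\lambda_jt)}\,
\overline{n_2(t,x,z_j)} .
\end{equation}
The functions $m,n$ are $C^1$ up to $z=\pm1$. For fixed $(t,x)$, as
$z\to\infty$ in $\overline{\C_+}$,
\begin{equation}\label{asy}
m=\Big(1+\frac iz\int_{-\infty}^x(|q|^2-1),\ \frac qz\Big)+O(z^{-2}),\qquad
n=\Big(\frac{\bar q}z,\ 1+\frac iz\int_x^\infty(|q|^2-1)\Big)+O(z^{-2}).
\end{equation}
By (\ref{sym}), $m_1$ and $n_2$ are therefore continuous on
$\overline{\C_+}$, and $n_2(t,x,0)=q(t,x)$. The function $a$ has finitely many
zeros, $1/a$ is continuous up to $\R$, and $b$ decays rapidly at infinity. One
has
\begin{equation}\label{fact}
a=\frac BT,\qquad B(z)=\prod_j\frac{z-z_j}{z-\bar z_j},\qquad
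T(z)=\exp\Big(\frac i\pi\int_\R\frac{\log|a(s)|}{s-z}\,ds\Big).
\end{equation}
Here $|T|\le1$, $|T(0)|=1$ and $\overline{T(1/\bar z)}=T(z)/T(0)$, and $B$ has
the same three properties. We define
$$
\cI=\frac1\pi\int_\R\log|a|\,ds,\qquad\cN=2\sum_j\nu_j,\qquad\delta=\cI+\cN .
$$
The coefficients of $z^{-1}$ and $z^{-3}$ in the expansion of $\log a$ are
$i\cM$ and $i(\cE+\cM)$. Comparison with (\ref{fact}) gives the trace formulas
\begin{equation}\label{trace}
\cM=\cI-\cN,\qquad
\cE=\frac1\pi\int_\R(s^2-1)\log|a|\,ds+\frac83\sum_j\nu_j^3 .
\end{equation}

\subsection{Comparison with a constant potential}

Write $q=e^{i\phi}(1+p)$, with $\phi$ real, $\phi(+\infty)=0$ and
$\phi',p\in L^1\cap L^2$. The substitution
$v={\rm diag}(e^{-i\phi/2},e^{i\phi/2})v^\circ$ turns $L_q$ into $L_1+W$, where
$$W=\begin{pmatrix}\phi'/2&\bar p\\ p&\phi'/2\end{pmatrix}.$$
Let $|W|$ be the operator norm of $W(x)$, and let $V=4|W|+2|W|^2$.

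\begin{Lemma}\label{LT}
If $q$ is regular, then $\delta\le C\int V\,dx$.
\end{Lemma}

\begin{proof}
Since $L_1^2=1-\p_x^2$ and $|L_1v|\le|v'|+|v|$, we have
\begin{equation}\label{form}
\|(L_1+W)v\|_{L^2}^2-\|v\|_{L^2}^2\ge\frac12\int(|v'|^2-V|v|^2)\,dx .
\end{equation}
The negative eigenvalues of the form on the left are the $-\nu_j^2$. By the
critical Lieb--Thirring inequality \cite{We,HLT}, the negative eigenvalues
$e_l$ of the scalar operator $-\p_x^2-V$ satisfy
$\sum|e_l|^{1/2}\le\frac12\int V$. The min-max principle gives
$\cN\le C\int V$. Finally $\delta=\cM+2\cN$ and $\cM\le\int V$.
\end{proof}

For real $s$, set $\xi=s^{-1}-s=-2\zeta$ and $v^\circ={\bf X}Y$, where
${\bf X}$ has columns $e^{-i\zeta x}(1,1/s)$ and $e^{i\zeta x}(1/s,1)$.
Variation of constants transforms $(L_1+W)v^\circ=\lambda v^\circ$ into
\begin{equation}\label{Y}
Y'=i\begin{pmatrix}d_1&\bar d_2e^{-i\xi x}\\-d_2e^{i\xi x}&-d_1\end{pmatrix}Y,
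\quad d_1=\frac{\frac12(s^2+1)\phi'+2s\Re p}{s^2-1},
\quad d_2=\frac{s^2p+s\phi'+\bar p}{s^2-1}.
\end{equation}
For $v=\varphi$ we have $Y(-\infty)=(e^{i\phi(-\infty)/2},0)$,
$Y(+\infty)=(a,b)$ and $|Y_1|^2-|Y_2|^2=1$. Hence
$\varrho=\overline{Y_2/Y_1}$ satisfies
\begin{equation}\label{ric}
\varrho'=i\bar d_2e^{-i\xi x}+2id_1\varrho+id_2e^{i\xi x}\varrho^2,\qquad
|\varrho|<1,\quad\varrho(-\infty)=0,\quad\varrho(+\infty)=\bar r .
\end{equation}

\section{Hardy space estimates for the Jost solutions}

In this section $q$ is a regular solution of any size. For fixed $(t,x)$ we set
$$F=Tn_2,\qquad G=Tm_1,\qquad S=TB,\qquad Jf(s)=s^{-1}f(1/s).$$
The functions $F-1$, $G-1$ and $S-1$ are bounded and $O(1/z)$, so they belong
to $\cH^2$. The operator $J$ is unitary on $L^2(\R)$ and maps $\cH^2$ to
$\overline{\cH^2}$. By (\ref{scat}),
\begin{equation}\label{mn}
m_1=a\bar n_2+be^{i\Theta}n_1,\qquad n_2=a\bar m_1-\bar be^{-i\Theta}m_2 .
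\end{equation}
We conjugate these relations, multiply them by $T/\bar a$ and use (\ref{sym}).
This gives, on $\R$,
\begin{equation}\label{FG}
F=S\bar G-\rho\,e^{-i\Theta}JF,\qquad G=S\bar F+\rho_1e^{i\Theta}JG,
\end{equation}
where
$$
\rho(s)=\bar r(s)\frac{T(s)}{T(1/s)},\qquad
\rho_1(s)=\bar q_-\frac{b(s)}{\bar a(s)}\frac{T(s)}{T(1/s)},\qquad
|\rho|=|\rho_1|=|r|\le1 .
$$

\begin{Proposition}\label{hardy}
For all $(t,x)$,
$$\|F-1\|_{L^2}^2+\|G-1\|_{L^2}^2\le2\pi\delta .$$
Moreover $S-1$, $T-1$, $(S-S(0))/s$, $r$ and $r/s$ have $L^2$ norm at most
$\sqrt{2\pi\delta}$.
\end{Proposition}

\begin{proof}
By (\ref{mn}) and (\ref{scat}),
$|m_1/a-\bar n_2|^2=|r|^2(|n_2|^2-1+s^{-2})$. Since $|T|^2=|a|^{-2}=1-|r|^2$ on
$\R$, this can be written as
$$
|F-1|^2+|G-1|^2=2\Re H-|r|^2(1-s^{-2}),\qquad H=\frac{m_1n_2}a-F-G+1 .
$$
The last term of the identity has integral zero, because $|r(1/s)|=|r(s)|$.
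The function $H$ is meromorphic in $\C_+$ and continuous up to $\R$. By
(\ref{asy}) and (\ref{trace}), up to errors $O(z^{-2})$,
$$
\frac{m_1n_2}a=1,\qquad T=1-\frac{i\cI}z,\qquad
H=\frac{i(2\cI-\cM)}z=\frac{i\delta}z .
$$
By (\ref{pole}), the residue of $H$ at $z_j$ is
$i\beta_j|\psi_2(t,x,z_j)|^2$. Integrating over the boundary of a large
half-disc, we find
$$
\|F-1\|_{L^2}^2+\|G-1\|_{L^2}^2+4\pi\sum_j\beta_j|\psi_2(t,x,z_j)|^2=2\pi\delta .
$$
Next, $|S-1|^2\le2\Re(1-S)$ and $1-S=i\delta/z+O(z^{-2})$. The same contour
gives $\|S-1\|_{L^2}^2\le2\pi\delta$, and likewise for $T$. The remaining
bounds follow from $|S(s)-S(0)|=|S(1/s)-1|$, from $|r|^2\le2\log|a|$, and from
the unitarity of $J$.
\end{proof}

We deduce that, up to $O(\delta)$, the solution is a linear function of $r$.
Set
\begin{equation}\label{Lam}
\Lambda(z)=\frac i{2\pi}\int_\R\chi_z(s)\,\bar r(s)e^{-i\Theta(s)}\frac{ds}{s^2},
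\qquad\chi_z(s)=\frac s{s-z},\quad\chi_0=1 .
\end{equation}

\begin{Proposition}\label{lin}
For all $(t,x)$, $|q-1-\Lambda(0)|\le C\delta$. If $|z|=1$ and
$\kappa=\Im z>0$, then
$$|n_2(z)-1|\le Ce^{\delta/\kappa}\big(\delta/\kappa+|\Lambda(z)|\big).$$
\end{Proposition}

\begin{proof}
The first relation (\ref{FG}) reads
$$F-S=S(0)(\bar G-1)-T(0)\,\bar re^{-i\Theta}/s+\mathcal R,$$
$$
\mathcal R=(S-S(0))(\bar G-1)-\rho e^{-i\Theta}J(F-1)
-(\rho-T(0)\bar r)e^{-i\Theta}/s .
$$
We have $T(s)=T(0)\overline{T(1/s)}$, and $|\bar Z/Z-1|\le4|Z-1|$ for every
$Z\neq0$. Hence $|\rho-T(0)\bar r|\le4|r||T(1/s)-1|$. Proposition \ref{hardy}
and the Cauchy--Schwarz inequality yield $\|\mathcal R/s\|_{L^1}\le C\delta$.

The Cauchy integral at $z\in\C_+$ reproduces $F-S$ and annihilates $\bar G-1$.
Since $|\chi_z|\le|z|/\Im z$, we obtain
$$|T(z)(n_2(z)-B(z))-T(0)\Lambda(z)|\le C\delta\,|z|/\Im z .$$
For the first claim, let $z\to0$ on the imaginary axis and use
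$|B(0)-1|\le\sum|z_j^2-1|=\cN$. For the second, use $|B(z)-1|\le\cN/\kappa$
and $|\log T(z)|\le\cI/\kappa$.
\end{proof}

The next lemma will allow us to recover $q$ from weak limits of $F$.

\begin{Lemma}\label{rec}
For $0<y\le1$ we have $|q(t,x)-n_2(t,x,iy)|\le C\sqrt y$, where $C$ depends
only on upper bounds for $\delta$ and $\cE$.
\end{Lemma}

\begin{proof}
Let $z=i/y$. By Proposition \ref{hardy}, $n_2(z)=F(z)/T(z)=1+O(\sqrt y)$,
uniformly in $(t,x)$. The first equation of (\ref{lax}) gives
$\p_xn_1=n_1/y+i\bar qn_2$. Integrating from $+\infty$ and using (\ref{sym}),
$$
\overline{n_2(t,x,iy)}=zn_1(t,x,z)
=\int_0^\infty e^{-h}\,\bar q(t,x+yh)\,n_2(t,x+yh,z)\,dh .
$$
The energy bounds $q(t)$ in $L^\infty$ and in $C^{1/2}$, and the lemma follows.
\end{proof}

\section{Perturbations of the constant solutions}

\begin{Proposition}\label{vac}
There are absolute constants $\vep_1,C>0$ such that the following holds. Let
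$q$ be a regular solution with $q(0)=g+w$, where
$$\|g'\|_*+\||g|^2-1\|_{L^1}+\|w\|_*\le\vep\le\vep_1 .$$
Then, for all $(t,x)$ and all $z$ with $|z|=1$ and $\kappa=\Im z\ge\vep$,
$$
|q(t,x)-q_+-e^{it\p_x^2}w(x)|\le C\vep,\qquad|n_2(t,x,z)-1|\le C\vep/\kappa .
$$
\end{Proposition}

We need two linear estimates, which are proved in Appendix A. Let
$\omega(\xi)=\xi\sqrt{\xi^2+4}$.

\begin{Lemma}\label{osc}
For $f\in L^1\cap L^2$, $t\in\R$ and $0<\xi_0\le\xi_1\le\frac32$, the two
functions of $x$
$$
\int_{\xi_0\le|\xi|\le\xi_1}e^{i(x\xi-t\omega(\xi))}\hat f(\xi)\frac{d\xi}\xi,
\qquad
\frac1{2\pi}\int_{|\xi|\ge3/2}e^{i(x\xi-t|\omega(\xi)|)}\hat f(\xi)\,d\xi
-e^{it\p_x^2}f
$$
are bounded by $C\|f\|_{L^1}$, with an absolute constant $C$.
\end{Lemma}

\begin{proof}[Proof of Proposition \ref{vac}]
We may assume $q_+=1$. Then $g(+\infty)=1$ and $|g-1|\le\vep$. Write
$g=|g|e^{i\phi}$ and $q(0)=e^{i\phi}(1+p)$, so that
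$\|\phi'\|_*+\|p\|_*\le C\vep$. The function $w_1=pe^{i\phi}$ differs from $w$
by $g-e^{i\phi}$, which is $O(\vep)$ in $H^1$. By Lemma \ref{LT},
$\delta\le C\vep$. In view of Proposition \ref{lin}, it is enough to prove
\begin{equation}\label{goal}
|\Lambda(0)-e^{it\p_x^2}w_1|\le C\vep,\qquad|\Lambda(z)|\le C\vep/\kappa .
\end{equation}
On each half-line $\pm s>0$ we use the variable $\xi=s^{-1}-s$, for which
$$-\Theta=x\xi\mp t\omega(\xi),\qquad s^{-2}|ds|=(1+s^2)^{-1}|d\xi| .$$
Let $\varrho^*(s)=\sup_x|\varrho|$, where $\varrho$ solves (\ref{ric}) at time
$0$. We split the integral (\ref{Lam}) into three parts.

\medskip\noindent\emph{The region $|s|\ge2$.}
Here $|r|\le C\vep$ by (\ref{ric}), and $|\chi_z|\le2$. The contribution to
$\Lambda(0)$ and to $\Lambda(z)$ is $O(\vep)$.

\medskip\noindent\emph{The regions $\frac12\le\pm s\le2$.}
Here $|\xi|\le\frac32$ and $\|d_1\|_{L^1}+\|d_2\|_{L^1}\le C\vep/|\xi|$, so
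$\varrho^*\le C\vep/|\xi|$. Also $\bar d_2=-p_\pm/\xi+O(|p|)$, with
$p_\pm=\phi'\pm2\Re p$. Integration of (\ref{ric}) gives
$$\bar r=-i\,\hat p_\pm(\xi)/\xi+O(\vep+\vep^2/\xi^2).$$
We use this for $|\xi|\ge\vep$, and $|r|\le1$ for $|\xi|\le\vep$. Note that
$(1+s^2)^{-1}=\frac12+O(|\xi|)$. For $\chi=\chi_0$ or $\chi_z$, the
contribution is thus
$$
\frac1{4\pi}\int_{\vep\le|\xi|\le3/2}\chi(s)\,
e^{i(x\xi\mp t\omega(\xi))}\hat p_\pm(\xi)\frac{d\xi}\xi+O(\vep\sup|\chi|).
$$
For $\chi_0$ this is $O(\vep)$ by Lemma \ref{osc}.

For $\chi_z$ we have $|\chi_z|\le\kappa^{-1}$, $|\chi_z'|\le\kappa^{-2}$ and
$\|\chi_z\|_{L^2(-2,2)}\le C\kappa^{-1/2}$. The part $|\xi|\ge\kappa$ is
$O(\vep/\kappa)$ by the Cauchy--Schwarz inequality, since
$|\hat p_\pm|\le C\vep$. On the part $|\xi|\le\kappa$ we replace $\chi_z(s)$ by
$\chi_z(\pm1)$, with an error $O(\vep/\kappa)$, and apply Lemma \ref{osc}. The
total is $O(\vep/\kappa)$.

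\medskip\noindent\emph{The region $|s|\le\frac12$.}
It corresponds bijectively to $|\xi|\ge\frac32$, with $|s|\le1/|\xi|$ and
$-\Theta=x\xi-t|\omega(\xi)|$. Here $\bar d_2=-p-s\phi'+O(s^2|W|)$ and
$2d_1=-\phi'+O(|s||W|)$. Multiplying (\ref{ric}) by $e^{i\phi}$ and
integrating, we get
\begin{equation}\label{high}
e^{i\phi}\varrho(x)=-i\int_{-\infty}^x(w_1+s\phi'e^{i\phi})e^{-i\xi x'}dx'
+O\big(\vep s^2+\vep(\varrho^*)^2\big).
\end{equation}
The Carleson--Hunt theorem \cite{Gr} states that
$\sup_x|\int_{-\infty}^xfe^{-i\xi x'}dx'|$ has $L^2(d\xi)$ norm at most
$C\|f\|_{L^2}$. Let $P(\xi)$ be the sum of these maximal functions for $f=w_1$
and $f=\phi'e^{i\phi}$. Then $\|P\|_{L^2}\le C\vep$. As $\varrho^*\le1$ and
$\vep$ is small, (\ref{high}) implies
$$
|r|\le\varrho^*\le C(P+\vep s^2),\qquad
|\bar r+i\hat w_1(\xi)|\le C(|s|P+\vep s^2+\vep P^2).
$$
Since $|\chi_z|\le2|s|$, the first bound shows that the contribution to
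$\Lambda(z)$ is $O(\vep)$. The right side of the second bound is $O(\vep)$ in
$L^1(d\xi)$, and so is $s^2\hat w_1$. Hence the contribution to $\Lambda(0)$ is
$$
\frac1{2\pi}\int_{|\xi|\ge3/2}e^{i(x\xi-t|\omega(\xi)|)}\hat w_1(\xi)\,d\xi
+O(\vep).
$$
By Lemma \ref{osc} this is $e^{it\p_x^2}w_1+O(\vep)$, which proves
(\ref{goal}).
\end{proof}

\section{Proof of Theorem \ref{main}}

We fix $\lambda\in[-1,1]$ and write $Q=Q_\lambda$, $Q_\pm=\pm\nu+i\lambda$ and
$q_0=Q+w$, with $\|w\|_*\le\vep$. Note that $Q'=1-|Q|^2=\nu^2\sech^2(\nu x)$.
We look for $\mu$ with $|\mu-\lambda|\le C\nu\vep$ and
\begin{equation}\label{want}
\|q(t)-Q(\cdot-2\mu t)-e^{it\p_x^2}w\|_{L^\infty}\le C\vep .
\end{equation}
Until Subsection 5.3, we assume that $q_0$ is smooth and constant near
$\pm\infty$.

Let $K$ be a large absolute constant; $\vep_0$ is chosen after $K$. If
$\nu\le K\vep$, we apply Proposition \ref{vac} with $g=Q$. Since
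$|Q-Q_+|\le2\nu$, this gives (\ref{want}) with $\mu=\lambda$. In the next two
subsections $\nu\ge K\vep$, and the constants $C$ do not depend on $K$.

For a real spectral parameter $\mu$ and $v=(\bar f,f)$, the system (\ref{lax})
becomes
\begin{equation}\label{f}
f_x=i\mu f-iq\bar f,\qquad f_t+2\mu f_x=-i(|q|^2-1)f+q_x\bar f .
\end{equation}
The following form of the B\"acklund transformation is checked in Appendix A.

\begin{Lemma}\label{dar}
Let $q,f,\tau$ be smooth, with $\tau$ real, $f\tau\ne0$ everywhere and
$\tau_x=-|f|^2$. Set $q^\sharp=q+if^2/\tau$, $f^\sharp=f/\tau$ and
$\Phi=4\mu|f|^2-2\Re(q\bar f^2)$.

\noindent(1) If $(q,f)$ solves the first equation (\ref{f}), so does
$(q^\sharp,f^\sharp)$.

\noindent(2) If $(q,f)$ solves both equations, then $(|f|^2)_t=-\Phi_x$. If in
addition $\tau_t=\Phi$, then $q^\sharp$ solves (\ref{q}).
\end{Lemma}

\subsection{Removing the soliton}

For $f=e^{i\pi/4}Re^{i\alpha/2}$ with $R>0$, the first equation (\ref{f}) at
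$t=0$ reads
\begin{equation}\label{pru}
\alpha'=2\mu-2\Im(q_0e^{-i\alpha}),\qquad R'/R=-\Re(q_0e^{-i\alpha}).
\end{equation}

\begin{Lemma}\label{rem}
There are $\mu\in(-1,1)$ and a solution of (\ref{pru}) such that, with
$\kappa=\sqrt{1-\mu^2}$,
$$
|\mu-\lambda|\le C\nu\vep,\qquad|\kappa-\nu|+\|\alpha\|_{L^\infty}\le C\vep,
\qquad R=\sech(\kappa x)(1+O(\vep/\nu)).
$$
Moreover, if $I(x)=\int_{-\infty}^xR^2$, $h=R^2/I$ and $g=Q+e^{i\alpha}h$, then
$$\|g'\|_*+\||g|^2-1\|_{L^1}\le C\vep .$$
\end{Lemma}

\begin{proof}
\emph{Step 1.} The equation for $\alpha$ is
$\alpha'-2\nu\tanh(\nu x)\alpha=2(\mu-\lambda)+N$, where
$$
N=2\lambda(1-\cos\alpha)+2\nu\tanh(\nu x)(\sin\alpha-\alpha)
-2\Im(we^{-i\alpha}).
$$
For bounded $\alpha$, it is equivalent to the two relations
\begin{gather}
\mu-\lambda=-\frac\nu4\int_\R N\sech^2(\nu x)\,dx,\label{solv}\\
\alpha(x)=-\cosh^2(\nu x)\int_x^{\pm\infty}
\big(2(\mu-\lambda)+N\big)\sech^2(\nu x')\,dx'\qquad(\pm x\ge0).\notag
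\end{gather}
We insert the first into the second, whose kernel is at most
$4e^{-2\nu|x-x'|}$. On the ball $\|\alpha\|_{L^\infty}\le A\le1$, the resulting
map is bounded by $C(\vep+A^2/\nu)$ and has Lipschitz constant at most
$C(\vep+A/\nu)$. For $A=2C\vep$ and $K$ large, it is a contraction of this
ball. Then (\ref{solv}) gives $|\mu-\lambda|\le C\nu\vep$. Hence $|\mu|<1$ and
$|\kappa-\nu|\le C\vep\le\nu/4$.

\emph{Step 2.} Suppose that $y$ is bounded on $\R_+$ or on $\R$, and that
$y'=D(x)y+Z$ with $\nu\le D\le3\nu$. Then
$|y(x)|\le\int_x^\infty e^{-\nu(x'-x)}|Z|\,dx'$, so that on the same set
\begin{equation}\label{young}
\nu\|y\|_*+\|y'\|_*\le C\|Z\|_* .
\end{equation}
By reflection, this also holds on $\R_-$ or $\R$ if $-3\nu\le D\le-\nu$.

Define $\alpha_\pm=O(\vep)$ by $Q_\pm e^{-i\alpha_\pm}=\pm\kappa+i\mu$. For
$\pm x\ge0$, the difference $Q-Q_\pm$ is real and $O(\nu e^{-2\nu|x|})$. By
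(\ref{pru}) and the mean value theorem,
$$
\alpha'=(\pm2\nu+O(\vep))(\alpha-\alpha_\pm)+O(\vep\nu e^{-2\nu|x|}+|w|).
$$
Thus $\nu\|\alpha-\alpha_\pm\|_*+\|\alpha'\|_*\le C\vep$ on $\R_\pm$. Now set
$\ell=R'/R+\kappa\tanh(\kappa x)$. For $\pm x\ge0$,
\begin{align*}
\ell&=\kappa(\tanh(\kappa x)\mp1)-\nu(\tanh(\nu x)\mp1)\cos\alpha
+\Re\big(Q_\pm(e^{-i\alpha_\pm}-e^{-i\alpha})\big)-\Re(we^{-i\alpha})\\
&=O\big(\vep e^{-\nu|x|}+|\alpha-\alpha_\pm|+|w|\big).
\end{align*}
Hence $\|\ell\|_*\le C\vep/\nu$. Taking $R(0)=1$, we obtain the estimate of
$R$.

\emph{Step 3.} Let $h_0=\kappa(1-\tanh(\kappa x))$. By Step 2,
$h=h_0(1+O(\vep/\nu))=h_0+O(\vep)$. From $h'=2hR'/R-h^2$ we get
$$(h-h_0)'=-(2\kappa\tanh(\kappa x)+h+h_0)(h-h_0)+2\ell h .$$
The coefficient of $h-h_0$ is $-2\kappa+O(\vep)$, and
$\|\ell h\|_*\le C\vep$. So (\ref{young}) gives $\|h'-h_0'\|_*\le C\vep$. Since
$|Q'+h_0'|\le C\vep\nu e^{-\nu|x|}$, we have $\|Q'+h'\|_*\le C\vep$. The lemma
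now follows from the identities
$$
g'=(Q'+h')+(e^{i\alpha}-1)h'+i\alpha'e^{i\alpha}h,\qquad
|g|^2-1=-(Q'+h')-2h\Re(we^{-i\alpha}).
$$
\end{proof}

\subsection{Restoring the soliton}

Set $q_0^\flat=q_0-if^2/I=g+w$. Near $\pm\infty$, $q_0$ is constant, so $f$ is
a multiple of $e^{-\kappa|x|}$. It follows that $q_0^\flat$ is regular, with
limit $Q_+$ at $+\infty$. Let $q^\flat$ be the solution with this datum, and
let $z=\mu+i\kappa$. By Lemma \ref{rem} and Proposition \ref{vac},
\begin{equation}\label{flat}
q^\flat=Q_++e^{it\p_x^2}w+O(\vep),\qquad n_2^\flat(t,x,z)=1+O(\vep/\nu).
\end{equation}

By Lemma \ref{dar}(1) with $\tau=-I$, the function $f/I$ solves the first
equation (\ref{f}) for $q_0^\flat$. It decays at $+\infty$, so it equals
$\gamma\psi_2^\flat(0,x,z)$, where
$$
\gamma=\lim_{x\to+\infty}e^{\kappa x}f/I=\kappa e^{i\pi/4}(1+O(\vep/\nu)).
$$
Since $\psi_1^\flat=\overline{\psi_2^\flat}/z$ at all times, the function
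$$f^\flat(t,x)=\gamma\,e^{-\kappa X}n_2^\flat(t,x,z),\qquad X=x-2\mu t,$$
solves both equations (\ref{f}) for $q^\flat$. It does not vanish, by
(\ref{flat}). Define
$$
\tau=\frac1{I(+\infty)}+\int_x^\infty|f^\flat|^2dx',\qquad
q^\sharp=q^\flat+\frac{i(f^\flat)^2}\tau .
$$
By Lemma \ref{dar}(2), $\tau_t=\Phi$ and $q^\sharp$ solves (\ref{q}). At $t=0$
we have $\tau=1/I$, so $q^\sharp(0)=q_0$. Uniformly in $(t,x)$,
$$
i(f^\flat)^2=-\kappa^2e^{-2\kappa X}(1+O(\vep/\nu)),\qquad
\tau=\frac\kappa2(1+e^{-2\kappa X})(1+O(\vep/\nu)).
$$
Therefore
\begin{equation}\label{diff}
q^\sharp-q^\flat=\kappa(\tanh(\kappa X)-1)+O(\vep)=Q(X)-Q_++O(\vep).
\end{equation}

It remains to check that $q^\sharp=q$. By (\ref{f}) and (\ref{diff}),
$q^\sharp$ and $q^\sharp_x$ are bounded on bounded time intervals, as are $q$
and $q_x$. On such an interval, $y_A(t)=\int e^{-|x|/A}|q^\sharp-q|^2dx$
satisfies $|y_A'|\le C(y_A+1/A)$, by the equation and one integration by parts.
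Since $y_A(0)=0$, letting $A\to\infty$ gives $q^\sharp=q$. Now (\ref{flat}) and
(\ref{diff}) yield (\ref{want}).

\subsection{General perturbations}

Let $w\in L^1\cap L^2$. Choose $w_k\to w$ in $L^1\cap L^2$ such that $Q+w_k$ is
smooth and constant near $\pm\infty$. The corresponding solutions $q^k$ satisfy
(\ref{want}) with parameters $\mu_k$, which converge along a subsequence. By
(\ref{want}) and the Strichartz inequality
$\|e^{it\p_x^2}w_k\|_{L^4_tL^\infty_x}\le C\|w_k\|_{L^2}$, the $q^k$ are bounded
in $L^4_{\rm loc}(\R;L^\infty)$. By (\ref{gron}), $q^k-Q$ is a Cauchy sequence
in $C([-A,A];L^2)$ for every $A$. The limit gives a solution with datum $Q+w$,
and it satisfies (\ref{want}) for every $t$. \qed

\section{Proof of Theorem \ref{res}}

Let $q_0\in\cX$, with $q_+=1$ and scattering data $a,b,z_j,\beta_j$. Let
$q_0^k$ be any sequence of regular data with $q_0^k-q_0\to0$ in $L^1\cap H^1$.
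Objects attached to $q_0^k$ carry the index $k$. By Subsection 2.1 and
Hurwitz's theorem, each $z_j$ is the limit of a zero $z_j^k$ of $a_k$, which is
unique for large $k$, and $\beta_j^k\to\beta_j$. The zeros of the $a_k$ have no
other limit point in $\C_+$.

\subsection{Convergence of the transition coefficients}

\begin{Lemma}\label{conv}
The sequence $\delta_k$ is bounded, $\sum\nu_j<\infty$, and
$(1+|s|^{-1})\log|a|\in L^1$. Define $B$ and $T$ by the formulas in
(\ref{fact}). Then $B_k\to B$ and $T_k\to T$ locally uniformly in $\C_+$ and,
along a subsequence, almost everywhere on $\R$. In particular $a=B/T$.
\end{Lemma}

\begin{proof}
Write $q_0^k=e^{i\phi}(1+p_k)$ with a fixed $\phi$ such that
$\phi'\in C_c^\infty$. Then $p_k$ converges in $L^1\cap L^2$, and $V_k$
converges in $L^1$. By Lemma \ref{LT}, $\delta_k$ is bounded, so
$\sum\nu_j<\infty$. We must rule out concentration at $z=\pm1$. Let $\eta>0$.

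Choose a bounded, compactly supported $V_0\ge0$ with
$\|V_k-V_0\|_{L^1}\le\eta$ for large $k$. Then
$$
-\p_x^2-V_k\ge\tfrac12(-\p_x^2-2V_0)+\tfrac12(-\p_x^2-2|V_k-V_0|),
$$
and the first operator on the right has finitely many negative eigenvalues. We
apply (\ref{form}), the min-max principle, and the Lieb--Thirring inequality
for the second operator. We find that, after deleting at most $N_\eta$ zeros of
$a_k$, the imaginary parts of the others have sum at most $C\eta$. So the zeros
with $\Im z\le y$ contribute at most $2N_\eta y+C\eta$ to $\cN_k$. A factor of
$B$ differs from $1$ by $2\nu_j/|z-\bar z_j|$. It follows that $B_k\to B$
locally uniformly on $\overline{\C_+}\setminus\{\pm1\}$.

Next choose $A$ such that $\phi'$ is supported in $[-A,A]$ and
$\int_{|x|>A}V_k\le\eta$ for all $k$. Let $a_k^\pm$ be the coefficient $a$ of
the potential $1+p_k{\bf1}_{\pm x>A}$. Lemma \ref{LT}, approximation and
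Fatou's lemma give $\int\log|a_k^\pm|\le C\eta$. The propagator of (\ref{Y})
over any interval lies in $SU(1,1)$, so its norm is at most twice the modulus
of its first entry. For $\frac12\le|s|\le2$, the propagator over $[-A,A]$ is
$O_A(1/|\xi|)$, because ${\bf X}^{-1}=O(1/|\xi|)$. Composing three propagators,
we get
$$
0\le\log|a_k|\le\log|a_k^+|+\log|a_k^-|+\log(C_A/|\xi|),\qquad
\tfrac12\le|s|\le2 .
$$
Thus the integral of $\log|a_k|$ over a small neighborhood of $\pm1$ is
$O(\eta)$, uniformly in $k$. By (\ref{trace}) and the symmetry $s\mapsto1/s$,
$\int(s^2+s^{-4})\log|a_k|$ is bounded. Since $a_k\to a$ locally uniformly on
$\R\setminus\{0,\pm1\}$, we conclude that $\log|a_k|\to\log|a|$ in
$L^1((1+|s|^{-1})ds)$. This gives the convergence of $T_k$ in $\C_+$. On $\R$
it gives convergence in measure, because the Hilbert transform is of weak type
$(1,1)$.
\end{proof}

\subsection{Limits for large time}

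We have $\p_s\Theta=(1+s^{-2})(x-c_g(s)t)$, where $c_g=4\lambda-2/\lambda$ is
the group velocity. Its level sets are finite, and $\pm c_g\ge2$ for $\pm s>0$.
Given $c_*\in[-\infty,+\infty]$, set
$$\Sigma_L=\{s\ne0:c_g(s)<c_*\},\qquad\Sigma_R=\{s\neq0:c_g(s)>c_*\}.$$
Factor $T=T_LT_R$ by restricting the integral in (\ref{fact}) to these sets.
Factor $B=B_LB_0B_R$ according to whether $2\lambda_j<c_*$, $2\lambda_j=c_*$ or
$2\lambda_j>c_*$. Thus $B_0$ has at most one factor. Put $a_L=B_L/T_L$,
$a_R=B_R/T_R$, and
\begin{equation}\label{theta}
\theta(c_*)=\frac1\pi\int_{\Sigma_R}\log|a(s)|\,\frac{ds}s .
\end{equation}
The function $\theta$ is continuous. Taking $c_*=2\lambda_j$, define $y_j$ by
\begin{equation}\label{yj}
e^{2\nu_jy_j}=\beta_j|a_R(z_j)|^2/(2\nu_j).
\end{equation}

\begin{Proposition}\label{lim}
Suppose that $t_k\to+\infty$, $x_k/t_k\to c_*$, and
$x_k-2\lambda_j^kt_k\to X_j\in[-\infty,+\infty]$ for every $j$. Then
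$$
q^k(t_k,x_k)\to e^{-i\theta(c_*)}
\prod_j\frac{Q_{\lambda_j}(X_j-y_j)}{Q_{\lambda_j}(+\infty)} .
$$
\end{Proposition}

\begin{proof}
We may pass to subsequences. Let $F_k,G_k,\Theta_k$ be associated with $q^k$ at
$(t_k,x_k)$. By Proposition \ref{hardy}, we may assume
$F_k-1\rightharpoonup F-1$ and $G_k-1\rightharpoonup G-1$ in $\cH^2$. The
convergence is then locally uniform in $\C_+$. By Lemma \ref{conv}, the
coefficients $S_k,\rho_k,\rho_{1,k}$ in (\ref{FG}) converge boundedly almost
everywhere.

\emph{Step 1: the reflection terms disappear.} We claim that
\begin{equation}\label{refl}
F=TB\bar G\quad\text{on }\Sigma_L,\qquad G=TB\bar F\quad\text{on }\Sigma_R .
\end{equation}
For the first relation, it suffices to show that
$\int\chi\rho_ke^{-i\Theta_k}JF_k\to0$ for $\chi\in C_c^\infty(\Sigma_L)$. The
sequence $\chi\rho_k$ converges in $L^2$, and $JF_k$ is bounded in
$L^2_{\rm loc}(\R\setminus\{0\})$. By density, we may replace $\chi\rho_k$ by a
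fixed $\chi_1\in C_c^\infty(\Sigma_L)$. By the Paley--Wiener theorem,
$$JF_k(s)=\frac1s+\int_0^\infty e^{-i\sigma s}h_k(\sigma)\,d\sigma,$$
with $h_k$ bounded in $L^2$. On the support of $\chi_1$ and for large $k$, we
have $\Theta_k'\ge(t_k+|x_k|)/C$ and $|\Theta_k''|\le C(t_k+|x_k|)$. One
integration by parts gives
$$
\Big|\int\chi_1e^{-i(\Theta_k+\sigma s)}ds\Big|\le\frac C{t_k+\sigma}
\qquad(\sigma\ge0),
$$
and the same holds for $\chi_1/s$. Hence
$\int\chi_1e^{-i\Theta_k}JF_k=O(t_k^{-1/2})$. The second relation is obtained
in the same way, with $-\Theta_k$ in place of $\Theta_k$.

\emph{Step 2: the limit is explicit.} Let $F_1=F/T_L$ and $G_1=G/T_R$. Since
$|T_R|=1$ on $\Sigma_L$ and $|T_L|=1$ on $\Sigma_R$, (\ref{refl}) says that
$F_1=B\bar G_1$ almost everywhere on $\R$. It also follows that
$|F_1|=|G_1|\le|F|+|G|$. As $T_L$ and $T_R$ are outer, Smirnov's theorem shows
that $F_1/(z+i)$ and $G_1/(z+i)$ belong to $\cH^2$.

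Passing to the limit in (\ref{pole}), we obtain
\begin{equation}\label{pole2}
(G/T)(z_j)=ia'(z_j)\beta_je^{-2\nu_jX_j}\,\overline{(F/T)(z_j)} .
\end{equation}
This means $G(z_j)=0$ if $X_j=+\infty$, and $F(z_j)=0$ if $X_j=-\infty$. Now
$X_j=+\infty$ when $2\lambda_j<c_*$, and $X_j=-\infty$ when $2\lambda_j>c_*$.
Therefore $F_0=F_1/B_R$ and $G_0=G_1/B_L$ still belong to $(z+i)\cH^2$. They
tend to $1$ at $i\infty$, and
$$F_0=B_0\bar G_0\ \text{ on }\R,\qquad F/T=a_RF_0,\qquad G/T=a_LG_0 .$$

Suppose $B_0=1$. Then $F_0$ is continued to an entire function by
$\overline{G_0(\bar z)}$. This function is $O((1+|z|)|\Im z|^{-1/2})$, so it is
a polynomial, by the mean value property on unit discs. Hence $F_0=1$.

Suppose $B_0=(z-z_j)/(z-\bar z_j)$. The same argument shows that
$(z-\bar z_j)F_0$ is a monic polynomial of degree one. Thus, for some
$\varpi\in\C$,
$$F_0=1-\varpi+\varpi B_0,\qquad G_0=\bar\varpi+(1-\bar\varpi)B_0 .$$
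Since $ia'(z_j)=a_L(z_j)a_R(z_j)/(2\nu_j)$, (\ref{pole2}) and (\ref{yj}) give
$\varpi=(1+e^{2\nu_j(X_j-y_j)})^{-1}$, also when $X_j$ is infinite. Using
$B_0(0)=z_j^2=Q_{\lambda_j}(-\infty)/Q_{\lambda_j}(+\infty)$, we find
$$F_0(0)=Q_{\lambda_j}(X_j-y_j)/Q_{\lambda_j}(+\infty).$$

\emph{Step 3.} By Lemma \ref{rec},
$\limsup_k|q^k(t_k,x_k)-a_R(iy)F_0(iy)|\le C\sqrt y$. As $y\to0$, dominated
convergence gives
$a_R(iy)\to e^{-i\theta(c_*)}\prod_{2\lambda_j>c_*}z_j^2$. This proves the
proposition.
\end{proof}

\subsection{End of the proof}

For a perturbed datum $\check q_0$, let $\lambda_j'$ be a point of the spectrum
of $L_{\check q_0}$ closest to $\lambda_j$. Then
$|\lambda_j'-\lambda_j|\le\|\check q_0-q_0\|_{L^\infty}$. We claim that
\begin{equation}\label{joint}
\sup_x\Big|\check q(t,x)-e^{-i\theta(x/t)}
\prod_j\frac{Q_{\lambda_j}(x-2\lambda_j't-y_j)}{Q_{\lambda_j}(+\infty)}\Big|\to0
\end{equation}
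as $t\to+\infty$ and $\|\check q_0-q_0\|_{L^1\cap H^1}\to0$ jointly.

Otherwise, the expression inside the supremum stays away from $0$ along a
sequence $(\check q_0^k,t_k,x_k)$ with $\check q_0^k\to q_0$ and
$t_k\to+\infty$. By continuity of the flow at fixed time, there are regular
$q_0^k$ such that
$$
t_k\|q_0^k-\check q_0^k\|_{L^1\cap H^1}
+\|q^k(t_k)-\check q^k(t_k)\|_{L^\infty}\to0 .
$$
Fix $j$. For large $k$, each of $L_{q_0^k}$ and $L_{\check q_0^k}$ has exactly
one spectral point near $\lambda_j$. These points differ by at most
$\|q_0^k-\check q_0^k\|_{L^\infty}=o(1/t_k)$. After a diagonal extraction,
Proposition \ref{lim} applies. The $j$-th factor in (\ref{joint}) has modulus
at most $1$ and differs from $1$ by at most $2\nu_j$, so we can pass to the
limit in the product. The two terms in (\ref{joint}) then have the same limit,
which is a contradiction.

Taking $\check q_0=q_0$ in (\ref{joint}) gives (1). For (2), we choose $t_0$
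and $\vep$ by (\ref{joint}), and then decrease $\vep$ to handle $[0,t_0]$ by
continuity of the flow. \qed

\section{Proof of Theorem \ref{sharp}}

For a regular datum, consider the measure
$d\Pi=\pi^{-1}\log|a(s)|\,ds/|s|$ and its total mass $\cJ$. We first show that
$\cJ\ge4\pi$ implies (\ref{bad}).

By (\ref{theta}), $\theta$ varies by $\Pi(\R_+)$ on $[2,+\infty]$ and by
$\Pi(\R_-)$ on $[-\infty,-2]$. One of these numbers is at least $2\pi$. By
Theorem \ref{res}, $q(t,c_*t)/q_+$ tends to $e^{-i\theta(c_*)}$ for $c_*>2$,
and to $e^{-i\theta(c_*)}\prod z_j^2$ for $c_*<-2$. These limits are dense in
the unit circle. So, given $\eta>0$, the range of $q(t)$ comes within $\eta$ of
every point of the circle when $t$ is large. But the range of
$e^{i\vartheta}Q_\lambda$ lies on a line at distance $|\lambda|$ from the
origin, and some point of the circle is at distance $1+|\lambda|$ from this
line. This gives (\ref{bad}).

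Fix $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\int\chi=1$. Below,
$\vep'>0$ is a small fixed multiple of $\vep$, and $\mathfrak m$ is rescaled to
the variables of (\ref{q}).

\medskip\noindent{\bf Case (a).}
The measure $\Pi$ is invariant under $s\mapsto1/s$. Hence (\ref{trace}) gives
$$
\cM\le\cI=\int|\lambda(s)|\,d\Pi,\qquad
\cE\ge4\int|\lambda(s)|(\lambda(s)^2-1)\,d\Pi\ge8\int(|\lambda(s)|-1)\,d\Pi .
$$
Thus $\cJ\ge\cM-\cE/8$. Let
$\mathfrak m_n=\min(\mathfrak m(n+1),1/(n+2))$. By Cauchy's condensation test,
$\sum\mathfrak m_n=\infty$. The functions
$$w_N=\vep'Q_+\sum_{n=1}^N\mathfrak m_n\,\chi(x-n)$$
satisfy (a) and are bounded in $H^1$. As $N\to\infty$, the energy of
$Q_\lambda+w_N$ stays bounded while its mass tends to $+\infty$. So
$\cJ\ge4\pi$ for large $N$.

\medskip\noindent{\bf Case (b).}
Take $w_h=\vep'Q_+h^{-1}\chi(x/h)$. Fix $s\ne0,\pm1$ and let $h\to0$. For the
normalized potential, the propagator of $L_qv=\lambda(s)v$ over $[0,h]$ tends
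to
$$\mathcal T=\exp\begin{pmatrix}0&i\vep'\\-i\vep'&0\end{pmatrix}.$$
Hence $a(s)$ tends to $a_*(s)=\{\mathcal Tm,n\}/(1-s^{-2})$, where $m,n$ are
the Jost functions of $Q_\lambda$ at $x=0$. By (\ref{asy}),
$a_*(s)\to\cosh\vep'>1$ as $s\to\infty$. Therefore
$\int\log|a_*|\,ds/|s|=\infty$, and Fatou's lemma gives $\cJ\to\infty$ as
$h\to0$. \qed

\section{Appendix A}

\begin{proof}[Proof of Lemma \ref{osc}]
We have $\omega'''=48(\xi^2+4)^{-5/2}$, $|\omega(\xi)-2\xi|\le|\xi|^3$, and
$\omega''\ge1$ for $\xi\ge\frac32$.

For the first function, it suffices to bound the kernel
$\int_{\xi_0\le|\xi|\le\xi_1}e^{i(x\xi-t\omega)}d\xi/\xi$. On the part
$|\xi|\le|t|^{-1/3}$, replacing $\omega$ by $2\xi$ costs $O(1)$ and leaves a
bounded Dirichlet integral. On the part $|\xi|\ge|t|^{-1/3}$, the amplitude
$1/\xi$ has supremum and variation $O(|t|^{1/3})$. Van der Corput's lemma with
the third derivative \cite[Chapter VIII]{St} then gives $O(1)$.

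For the second function, let first $|t|\ge1$. Van der Corput's lemma with the
second derivative bounds both terms by $C|t|^{-1/2}\|f\|_{L^1}$. If $|t|\le1$,
we use $|\omega(\xi)|=\xi^2+2+O(\xi^{-2})$. The integral term is then
$e^{-2it}e^{it\p_x^2}f+O(\|f\|_{L^1})$. Finally
$|e^{-2it}-1|\,|e^{it\p_x^2}f|\le C|t|^{1/2}\|f\|_{L^1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dar}]
We have
$f^\sharp_x=(i\mu f-iq\bar f)/\tau+f^2\bar f/\tau^2
=i\mu f^\sharp-iq^\sharp\overline{f^\sharp}$, which is (1).

The first equation (\ref{f}) gives
$$
(|f|^2)_x=2\Im(q\bar f^2),\qquad
(\Re(q\bar f^2))_x=\Re(q_x\bar f^2)+\mu(|f|^2)_x .
$$
The second gives $(|f|^2)_t=-2\mu(|f|^2)_x+2\Re(q_x\bar f^2)=-\Phi_x$. Moreover
$$
|q^\sharp|^2=|q|^2+\frac{2\Im(q\bar f^2)}\tau+\frac{|f|^4}{\tau^2},\qquad
q^\sharp_x=q_x+\frac{2q|f|^2-2\mu f^2}\tau+\frac{if^2|f|^2}{\tau^2}.
$$
If $\tau_t=\Phi$, both sides of the second equation (\ref{f}) for
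$(q^\sharp,f^\sharp)$ are therefore equal to
$$
\frac{-i(|q|^2-1)f+q_x\bar f}\tau+\frac{2f\,(\Re(q\bar f^2)-\mu|f|^2)}{\tau^2}.
$$
The identity $f^\sharp_{xt}=f^\sharp_{tx}$ now reads
$\big(iq^\sharp_t+q^\sharp_{xx}-2(|q^\sharp|^2-1)q^\sharp\big)
\overline{f^\sharp}=0$.
\end{proof}

\section{Appendix B}

\begin{proof}[Proof of Corollary \ref{cor}]
We use the notation of Section 5, with
$\vep=\|w\|_{L^1}+\|w\|_{H^1}\ll\nu$. Constants may now depend on $\nu$. In this
range (\ref{want}) determines $\mu$ uniquely. By approximation and weak lower
semicontinuity, we may assume that $q_0$ is smooth and constant near
$\pm\infty$.

Set $w(t)=q(t,\cdot+2\mu t)-Q$. By (\ref{want}),
$\|w(t)\|_{L^\infty}\le C\vep$. It remains to estimate
$$D(t)^2=\|\p_xw(t)\|_{L^2}^2+\||Q+w(t)|^2-|Q|^2\|_{L^2}^2 .$$
We expand the energy, using $-Q''+2(|Q|^2-1)Q=-2i\lambda Q'$ and $1-|Q|^2=Q'$:
\begin{equation}\label{en}
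\cE(q)-\cE(Q)=D(t)^2-4\lambda\int Q'\Im w(t)\,dx-2\int Q'|w(t)|^2dx .
\end{equation}
By Lemma \ref{dar}(1), $f^\flat/\tau$ solves the first equation (\ref{f}) for
$q(t)$. By (\ref{flat}), its angle $\alpha$ is $O(\vep)$ uniformly. Hence
(\ref{solv}) holds in the moving frame, with $w(t)$ in place of $w$. This gives
$$\int Q'\Im w(t)\,dx=2\nu(\mu-\lambda)+O(\vep^2).$$
The left side of (\ref{en}) is independent of $t$, so
$D(t)^2=D(0)^2+O(\vep^2)=O(\vep^2)$.
\end{proof}

\end{document}
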